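\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\newcommand\RR{\mathbb R}
\newcommand\ZZ{\mathbb Z}
\newcommand\A{\mathcal A}
\newcommand\HH{\mathcal H}
\newcommand\one{\mathbf 1}
\newcommand\e{\epsilon}
\newcommand\lu{\underline u}
\newcommand\uu{\overline u}

\begin{document}
\title{Existence and Nonexistence of Spreading Speeds of Monostable Equations in Almost Periodic Media with Localized Spatial Inhomogeneity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.}
Weinberger proved that a monostable equation in a periodic medium has a spreading speed in every direction. We decide whether this remains true in almost periodic media, for
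$$u_t=\A u+uf(t,x,u),\qquad x\in\RR^N\text{ or }\ZZ^N,$$
with random, nonlocal or discrete dispersal, a linearly unstable zero state, and no KPP condition. The speeds exist in every dimension if the medium is periodic in time and almost periodic in space, or the other way round. They are unaffected by localized inhomogeneity, and the Freidlin--G\"artner formula holds. If the medium is almost periodic in both variables, these conclusions hold generically, but not always. We give an equation on the line, with a cubic nonlinearity and three frequencies, that has no spreading speed. In the same family, a compactly supported change of the medium changes the speed of a solution.

\section{Introduction}

This paper asks whether a population spreads at a definite speed in an almost periodic habitat. We study
\begin{equation}\label{eq0}
u_t=\A u+uf_0(t,x,u),\quad x\in\HH,
\end{equation}
with $f_0$ almost periodic in $(t,x)$, and its localized perturbations
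\begin{equation}\label{eq}
u_t=\A u+uf(t,x,u),\quad x\in\HH,
\end{equation}
where $f-f_0\to0$ as $|x|\to\infty$. There are three choices of dispersal. {\it Random dispersal} is $\A=\Delta$ on $\HH=\RR^N$. {\it Nonlocal dispersal} is $\A u=\int\kappa(y-x)u(y)dy-u$ on $\HH=\RR^N$, where $\kappa\ge0$ is smooth and compactly supported, $\kappa(0)>0$ and $\int\kappa=1$. {\it Discrete dispersal} is $\A u=\sum_{|k|=1}\kappa_k(u(x+k)-u(x))$ on $\HH=\ZZ^N$, with $\kappa_k>0$.

We assume that \eqref{eq0} is monostable: zero is unstable, and one strictly positive solution attracts all others. The equation is of KPP type if, in addition, $f_0(t,x,u)\le f_0(t,x,0)$. The speed is then determined by the linearization at zero. Without this condition, for example under a weak Allee effect, fronts may be pushed from behind \cite{HaRo}, and no linear problem determines their speed.

In periodic media the KPP condition is not needed for the existence of spreading speeds. This is Weinberger's theorem \cite{We}; see also \cite{GHR,LiZhao,Ro}. Kong and Shen \cite{KS} showed that a localized inhomogeneity does not change the speeds of a periodic KPP equation, and pointed to almost periodic media as a further direction. In such media the theory has depended on the linearization. For time almost periodic, space periodic equations, Huang and Shen \cite{HS} introduced an interval of spreading speeds, and Shen \cite{Sh} showed that it is a point under a linear determinacy condition. Berestycki and Nadin \cite{BN} treated KPP equations with random dispersal that are almost periodic in $(t,x)$, and Liang and Zhou \cite{LiZhou} treated nonlocal KPP equations on the line. Beyond the KPP class, the results known to us for media that are not periodic in space concern one dimension \cite{Na,NR,Zl1}, or random ignition media under conditions such as isotropy or finite range of dependence \cite{LZ,ZZ}.

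We prove the following.

\medskip
\noindent$\bullet$ (Existence) {\it If $f_0$ is periodic in $t$ or periodic in $x$, then spreading speeds exist in all directions and dimensions. They are the same for \eqref{eq0} and \eqref{eq}, and they determine the spreading shape (Theorem \ref{T1}).}

\medskip
\noindent$\bullet$ (Generic existence) {\it With no periodicity at all, the same holds for $f_0+\alpha$, for all small $\alpha$ outside a countable set (Theorem \ref{T2}).}

\medskip
\noindent$\bullet$ (Nonexistence) {\it Exceptions occur. There is a trigonometric polynomial $b>0$ for which
$$u_t=u_{xx}+u(1-u)\big(1+b(x-\tfrac52t)u\big)$$
has no spreading speed. For another such $b$, a localized inhomogeneity speeds up a solution (Theorem \ref{T3}).}

\medskip
Almost periodicity reduces the problem to the continuity of a lower speed with respect to the growth rate. Comparison with translates by almost periods is familiar from Hamilton--Jacobi equations \cite{Is}, where such continuity is automatic. Here a small change of the growth rate can be amplified exponentially. We compensate for it by occasional shifts along an exact period. The exchange of a multiplicative error for a short delay was used for KPP equations by Zlato\v s \cite{Zl2}, and our passage from planar speeds to the spreading shape follows \cite{We}. The counterexample uses a mechanism described by Scheel and Tikhomirov \cite{ST} for the depinning of fronts: with three frequencies, the mean time spent in bottlenecks stays finite at the pinning threshold. We apply it to a pushed front in a moving medium.

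Section 2 states the hypotheses and results, and section 3 collects preliminary facts. Existence is proved in section 4 and nonexistence in section 5.

\section{Notations, Hypotheses, Definitions, and Main Results}

\subsection{Notations, hypotheses and definitions}

Put $F=uf_0$ and $a(t,x)=f_0(t,x,0)$. For a unit vector $\xi$, let $H_r=\{x\in\HH: x\cdot\xi\le r\}$. Let $X^+$ be the set of nonnegative, bounded, uniformly continuous functions on $\HH$. Let $X^+(\xi)$ consist of those $u_0\in X^+$ that have a positive infimum on some $H_r$ and vanish outside some $H_{r'}$. Balls $B_\rho(y)$ are closed, and $B_\rho=B_\rho(0)$.

\medskip
\noindent{\bf(H0)} {\it $f_0$ and $\partial_uf_0$ are bounded and uniformly continuous for $u$ in bounded sets, and $\sup_{t,x,\,u\ge M_0}f_0<0$ for some $M_0>0$. For each $\zeta>0$ there is $\ell$ such that every ball of radius $\ell$ in $\RR\times\HH$ contains a $\zeta$-almost period, that is, a point $(\sigma,p)$ with
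$$|f_0(t+\sigma,x+p,u)-f_0(t,x,u)|\le\zeta\quad\text{for all }t,\ x\text{ and }u\in[0,M_0].$$
In the case of nonlocal dispersal, $\sup f_0<1$.}

\medskip
\noindent{\bf(H1)} {\it There are $R,\tau_0>0$ such that, for all $(s,y)$, the solution of $w_t=\A w+aw$ with $w(s)=\one_{B_R(y)}$ satisfies $w(s+\tau_0)\ge3$ on $B_R(y)$.}

\medskip
\noindent{\bf(H2)} {\it Equation \eqref{eq0} has an entire solution $u_0^*\le M_0$ with $\inf u_0^*>0$ such that:

{\rm(a)} for each constant $m\in(0,M_0]$, the solution with $u(s)=m$ satisfies $\|(u-u_0^*)(s+t)\|_\infty\to0$ as $t\to\infty$, uniformly in $s$;

{\rm(b)} the equation $w_t=\A w+F_u(t,x,u_0^*)w$ is uniformly exponentially stable in $L^\infty$.}

\medskip
\noindent{\bf(H3)} {\it $f$ satisfies the first sentence of {\rm(H0)}, and $f-f_0\to0$ as $|x|\to\infty$, uniformly in $t\in\RR$ and $u\in[0,M_0]$.}

\medskip
Given (H0), the hypotheses (H1) and (H2) hold if $\A$ is symmetric and $f_0=(1-u)g(t,x,u)$ with $\inf g>0$. Indeed, $e^{t\A}\one_{B_1}$ decays only polynomially on $B_1$, and (H2) follows with $u_0^*=1$ by comparison with ordinary differential equations. In general, however, $a$ may change sign.

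For random and discrete dispersal, (H2)(a) follows from (H0), (H1) and a {\it Liouville type property}: every limit of translates of \eqref{eq0} has at most one bounded entire solution with positive infimum. To see this, note that the solutions starting from $m$ and from $M_0$ stay bounded away from zero, by Lemma \ref{grow} below. If their difference did not tend to zero uniformly, suitable translates would converge to two different such solutions of one limit equation.

Our hypotheses exclude a degenerate zero state, and nonlocal equations with $\sup f_0\ge1$. Also, (H1) is stronger than the instability condition in \cite{KS}, because it forces all speeds to be positive.

\begin{definition}
A solution $u$ of \eqref{eq} {\rm invades} the sets $D(t)$ if
$$\liminf_{t\to\infty}\inf_{D(t)}u(t,\cdot)>0\quad\text{and}\quad
\lim_{\rho\to\infty}\limsup_{t\to\infty}\sup_{D(t)\setminus B_\rho}|u-u_0^*|(t,\cdot)=0.$$
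It is {\rm confined} to $D(t)$ if $u(t,\cdot)\to0$ uniformly outside $D(t)$.
\end{definition}

\begin{definition}\label{def}
Equation \eqref{eq0} has the {\rm spreading property} if there is a Lipschitz function $c^*:S^{N-1}\to(0,\infty)$ such that, for every $f$ satisfying {\rm(H3)}, the solutions of \eqref{eq} behave as follows.
\begin{itemize}
\item[(1)] If $u(0)\in X^+(\xi)$, then $u$ invades $H_{ct}$ for each $0<c<c^*(\xi)$ and is confined to $H_{ct}$ for each $c>c^*(\xi)$.
\item[(2)] If $u(0)\in X^+\setminus\{0\}$ has compact support and $0<\eta<1$, then $u$ invades $(1-\eta)tW$ and is confined to $(1+\eta)tW$, where
$$W=\{x\in\RR^N:\ x\cdot\xi\le c^*(\xi)\text{ for all }\xi\in S^{N-1}\}.$$
\end{itemize}
\end{definition}

Part (1) says that $c^*(\xi)$ is the spreading speed of both \eqref{eq0} and \eqref{eq}. Part (2) is the Freidlin--G\"artner formula.

\subsection{Main results}

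\begin{theorem}[Existence of spreading speeds]\label{T1}
Let $N\ge1$ and assume {\rm(H0)--(H2)}. Then \eqref{eq0} has the spreading property in each of the following cases:
\begin{itemize}
\item[(i)] $f_0$ is periodic in $t$;
\item[(ii)] $f_0$ is periodic in $x$, with respect to a lattice of rank $N$;
\item[(iii)] $f_0(t,x,u)\le f_0(t,x,0)$ for all $t$, $x$ and $u\ge0$.
\end{itemize}
\end{theorem}

Case (iii) overlaps with \cite{BN,KS,LiZhou,Sh} and comes out of the proof at no cost. The main content is in (i) and (ii).

\begin{theorem}[Generic existence]\label{T2}
Assume {\rm(H0)--(H2)}. There is $\alpha_0>0$ such that $f_0+\alpha$ satisfies {\rm(H0)--(H2)} for $|\alpha|<\alpha_0$. For all but countably many of these $\alpha$, the corresponding equation has the spreading property.
\end{theorem}

For the last theorem let $\omega=(1,2^{1/3},4^{1/3})$ and $\theta\in\mathbb T^3=(\RR/2\pi\ZZ)^3$, and consider
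\begin{equation}\label{ex}
u_t=u_{xx}+u(1-u)\big(1+b(x-\tfrac52t)u\big),\qquad b(y)=b_0+\e\sum_{j=1}^3\cos(\omega_jy+\theta_j).
\end{equation}
It satisfies (H0)--(H2) when $b_0>3\e>0$. Call $u_0$ {\it front-like} if $u_0\in X^+(1)$ and $\sup u_0<1$.

\begin{theorem}[Nonexistence]\label{T3}
There are $b_0>3\e>0$ and $\nu>0$ with the following properties.
\begin{itemize}
\item[(1)] For all $\theta$ in a dense $G_\delta$ set, every solution of \eqref{ex} with front-like data satisfies
$$\liminf_{t\to\infty}\sup_{x\ge ct}u(t,x)=0,\qquad\limsup_{t\to\infty}\inf_{x\le ct}u(t,x)=1\qquad\text{for all }c\in(\tfrac52,\tfrac52+\nu).$$
\item[(2)] For every front-like $u_0$ there are $\theta$ and $0\le h\in C_c^\infty(\RR)$ as follows. The solution of \eqref{ex} with data $u_0$ spreads with speed exactly $\frac52$. If $h(x)u(1-u)$ is added to the equation, the solution tends to $1$ uniformly on $\{x\le ct\}$ for each $c<\frac52+\nu$.
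\end{itemize}
\end{theorem}

By comparison with planar solutions, (1) gives a counterexample in every dimension.

\section{Preliminary}

In sections 3 and 4 we assume (H0)--(H3). Let $(E_\alpha)$ denote \eqref{eq0} with $f_0+\alpha$ in place of $f_0$, where $|\alpha|<\alpha_0$ and $\alpha_0$ is small. Constants never depend on the initial time or position of a solution.

\subsection{Comparison and locality}

Solutions are mild solutions with bounded measurable data. They lie below $M_0$ after a finite time, and we take their values in $[0,M_0]$ unless otherwise stated. We use the comparison principle freely; see \cite[Proposition 3.1]{KS}. In an exterior domain the boundary inequality is required on a collar of width $\ell_0$, where $\ell_0\ge1$ bounds the range of $\A$.

Let $L$ bound the growth rates $f$ and $f_0+\alpha$ in absolute value, and also the Lipschitz constants of the corresponding reactions. If $u_1,u_2$ are solutions for two such growth rates $f_1,f_2$, then
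\begin{equation}\label{gron}
|u_1-u_2|(s+t)\le e^{Lt}e^{t\A}|u_1-u_2|(s)+M_0\int_0^te^{L\sigma}e^{\sigma\A}\Big(\sup_{t,u}|f_1-f_2|\Big)d\sigma.
\end{equation}
Also $\A e^{\lambda\cdot x}\le Ce^{\lambda\cdot x}$ for $|\lambda|\le1$. This gives two facts, which we call {\it locality}. First, there is $C_1$ such that changing $u(s)$ outside $B_{C_1t}(x)$ changes $u(s+t,x)$ by at most $Ce^{-t}$. Second, for bounded $t$, replacing $f_0$ by $f$ changes $u(s+t,x)$ by an amount that tends to zero as $|x|\to\infty$.

\subsection{Growth near zero and stability of the positive state}

\begin{lemma}\label{grow}
There is $m_1>0$ such that a solution of $(E_\alpha)$ with $u(s)\ge m$ on $B_R(y)$ satisfies
$$u(s+t)\ge m_1\min\{2^{t/\tau_0}m,1\}\quad\text{on }B_{R+1}(y),\quad t\ge1.$$
The same holds for \eqref{eq} if $|y|$ is large. For $w_t=\A w+aw$ it holds with the lower bound $m_12^{t/\tau_0}m$.
\end{lemma}

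\begin{proof}
Let $m$ be small. During a time $\tau_0$, the solution with data $m\one_{B_R(y)}$ solves a linear equation whose coefficient is bounded, and close to $a$ on a large ball about $y$. By (H1), it is then at least $2m$ on $B_R(y)$. Iterate this. On a last time interval, of length between $1$ and $1+\tau_0$, use $u_t\ge\A u-Lu$.
\end{proof}

Put $\delta_0=\frac13\inf u_0^*$. By (H2)(b), there is $\beta_0\in(0,1)$ such that the linearization at $u_0^*$ decays at the rate $2\beta_0$. Take $\e_0\le\delta_0/2$ and $\alpha_0$ so small that $F_u(t,x,u)+\alpha_0\le F_u(t,x,u_0^*)+\beta_0$ whenever $|u-u_0^*|\le\e_0$.

Let $u,v$ solve $(E_\alpha),(E_{\alpha'})$, and let $z=(u-v)_+$. Suppose that $u$ and $v$ are within $\e_0$ of $u_0^*$ wherever $z>0$. Then $z_t\le\A z+(F_u(t,x,u_0^*)+\beta_0)z+M_0|\alpha-\alpha'|$, and so
\begin{equation}\label{stab}
\|z(s+t)\|_\infty\le C_0\big(e^{-\beta_0t}\|z(s)\|_\infty+|\alpha-\alpha'|\big).
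\end{equation}

\begin{lemma}\label{top}
Equation $(E_\alpha)$ satisfies {\rm(H0)--(H2)}, with an entire solution $u_\alpha^*$ such that $|u_\alpha^*-u_0^*|\le C_0|\alpha|\le\e_0$. A solution with $u(s)\ge m>0$ satisfies $|u-u_\alpha^*|(s+t)\le C(m)e^{-\beta_0t}$. Entire subsolutions lie below $u_\alpha^*$, and $\inf(u_{\alpha'}^*-u_\alpha^*)>0$ for $\alpha<\alpha'$.
\end{lemma}

\begin{proof}
Such a solution eventually takes values in $[m_1,M_0]$. Apply (H2)(a) and \eqref{gron} on time intervals of a fixed length. If $\alpha_0$ is small, it follows that the solution stays within $\e_0$ of $u_0^*$ after a time depending only on $m$. By \eqref{stab}, any two such solutions approach each other exponentially. Letting $s\to-\infty$ defines $u_\alpha^*$, and \eqref{stab} gives both estimates. The choice of $\e_0$ gives linear stability.

An entire subsolution lies below the solution starting from $M_0$ at any time $s$, hence below $u_\alpha^*$. Finally, $z=u_{\alpha'}^*-u_\alpha^*\ge0$ satisfies $z_t\ge\A z-Lz+(\alpha'-\alpha)\delta_0$.
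\end{proof}

In particular, $u_\alpha^*$ has every exact period of $f_0$.

\subsection{Solutions starting from half-spaces}

Fix $\xi$. Let $\lu_\alpha^{s,r}$ and $\uu_\alpha^{s,r}$ solve $(E_\alpha)$ with data $\delta_0\one_{H_r}$ and $u_\alpha^*(s)\one_{H_r}$, respectively, at time $s$.

\begin{lemma}\label{front}
There is $c_{\min}>0$ such that the following holds. For every $\e>0$ there is $M$ such that $u=\lu_\alpha^{s,r}$ satisfies, for $t\ge s$ and $t'\ge t+M$:
\begin{itemize}
\item[(1)] if $u(t,x)\ge\e$, then $u(t')\ge u_\alpha^*(t')-\e$ on $B_{c_{\min}(t'-t)}(x)$;
\item[(2)] $u(t',x)\ge\min\{2u(t,x),\,u_\alpha^*(t',x)-\e\}$.
\end{itemize}
\end{lemma}

\begin{proof}
We first show that there is $C$ such that, for every $(t,x)$,
\begin{equation}\label{har}
u(t'',\cdot)\ge u(t,x)/C\quad\text{on }B_R(x)\quad\text{for some }t''\in[s,t+2].
\end{equation}
For discrete dispersal this follows from $u_t\ge\A u-Lu$. For $\A=\Delta$ it is the Harnack inequality if $t\ge s+1$, and it follows from Gaussian bounds, with $t''=s+2$, if $t<s+1$. For nonlocal dispersal, $\sup f_0+\alpha_0<1$ gives
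$$u(t,x)\le u(s,x)+C\sup_{s\le\sigma\le t}\int\kappa(y-x)u(\sigma,y)dy.$$
The kernel of $e^{\A}$ dominates a positive continuous function. So the integral is at most $C\inf_{B_R(x)}u(\sigma+1)$, and by the form of the data, $u(s,x)\le C\inf_{B_R(x)}u(s+1)$. This proves \eqref{har}. The same proof applies to the solution of $w_t=\A w+aw$ with data $\one_{H_r}$.

Suppose $u(t,x)\ge\e$. By \eqref{har} and Lemma \ref{grow}, the level $m_1$ is reached on $B_{R+1}(x)$ within a bounded time and is kept afterwards. By the same lemma, it passes from any ball $B_R(y)$ to $B_{R+1}(y)$ in a fixed time. Hence $u(t')\ge m_1$ on $B_{2c_{\min}(t'-t)}(x)$ for large $t'-t$. Lemma \ref{top} and locality now give (1).

If $u(t,x)\le m_1/2$, then \eqref{har} and Lemma \ref{grow} give $u(t',x)\ge2u(t,x)$. Otherwise apply (1) with $\min\{\e,m_1/2\}$. This proves (2).
\end{proof}

\subsection{Lower and upper speeds}

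Define
\begin{align*}
c_\alpha^-(\xi)&=\sup\{c:\ (\lu_\alpha^{s,r}-u_\alpha^*)(s+t)\to0\text{ on }H_{r+ct}\},\\
c_\alpha^+(\xi)&=\inf\{c:\ \uu_\alpha^{s,r}(s+t)\to0\text{ outside }H_{r+ct}\},
\end{align*}
where the limits as $t\to\infty$ are uniform in $x$, $s$ and $r$. Then $c_{\min}\le c_\alpha^-\le c_\alpha^+\le C_1$.

\begin{lemma}\label{crit}
{\rm(1)} Let $0<m\le\delta_0$ and $d,t>0$. Suppose that for all $(s,r)$ the solution of $(E_\alpha)$ with $u(s)=m\one_{H_r}$ satisfies $u(s+t)\ge m$ on $H_{r+d}$. Then $c_\alpha^-(\xi)\ge d/t$.

{\rm(2)} The function $c_\alpha^-$ is $C_1$-Lipschitz in $\xi$. Given $\eta>0$, the following holds for all large $\tau$ and all $\xi,s,x$. If a solution of $(E_\alpha)$ satisfies $u(s)\ge\delta_0$ on
\begin{equation}\label{cap}
\{y\in B_{C_1\tau}(x):\ (x-y)\cdot\xi\ge(c_\alpha^-(\xi)-\eta)\tau\},
\end{equation}
then $u(s+\tau,x)\ge2\delta_0$.
\end{lemma}

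\begin{proof}
For (1), iterate the assumption and apply Lemma \ref{front}(1). For a single $\xi$, the last assertion of (2) follows from the definition of $c_\alpha^-$ and locality. On $B_{C_1\tau}(x)$ we have $|(x-y)\cdot(\xi-\xi')|\le C_1\tau|\xi-\xi'|$. With (1), this gives the Lipschitz bound. It also shows that a finite net of directions suffices, so $\tau$ can be chosen independently of $\xi$.
\end{proof}

\section{Existence of Spreading Speeds}

Call $(E_\alpha)$ {\it regular} if $c_{\alpha'}^-(\xi)\to c_\alpha^-(\xi)$ as $\alpha'\downarrow\alpha$, for every $\xi$. We shall prove regularity in the cases of Theorems \ref{T1} and \ref{T2}, and show that it implies the spreading property.

\subsection{Two consequences of almost periodicity}

\begin{lemma}\label{sand}
If $\alpha<\alpha'$, then $c_\alpha^+(\xi)\le c_{\alpha'}^-(\xi)$.
\end{lemma}

\begin{proof}
Let $0<c<c_\alpha^+(\xi)$. There are $\e>0$ and arbitrarily large $t$ such that, for some $s,r,x$,
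$$\uu_\alpha^{s,r}(s+t,x)\ge\e,\qquad x\cdot\xi\ge r+ct.$$
Let $\zeta=(\alpha'-\alpha)/2$, and let $\ell$ be given by (H0). Take any $(s',r')$ and put $v=\lu_{\alpha'}^{s',r'}$. By Lemmas \ref{top} and \ref{front}, there is $t_1$ such that $v\ge u_{\alpha+\zeta}^*$ on $H_{r'}$ from time $s'+t_1$ on.

Given $y\in H_{r'+ct-\ell}$, choose a $\zeta$-almost period $(\sigma,p)$ within distance $\ell$ of $(s'+t_1+\ell-s,\,y-x)$. The translate $\uu_\alpha^{s,r}(\cdot-\sigma,\cdot-p)$ is a subsolution of $(E_{\alpha+\zeta})$. It starts at a time in $[s'+t_1,s'+t_1+2\ell]$, and its data are supported in $H_{r+p\cdot\xi}\subset H_{r'}$. These data lie below $u_{\alpha+\zeta}^*$, because the translate of $u_\alpha^*$ is an entire subsolution. By comparison, $v(s+\sigma+t,x+p)\ge\e$.

Since $|x+p-y|\le\ell$, Lemma \ref{front} gives $v(s'+t+C,y)\ge\delta_0$, with $C$ independent of $t$. By Lemma \ref{crit}, $c_{\alpha'}^-(\xi)\ge(ct-\ell)/(t+C)$. Let $t\to\infty$.
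\end{proof}

In particular $c_\alpha^-$ is nondecreasing in $\alpha$. The next lemma says that the linearized equation cannot outrun the lower speed. Let $\Gamma_\beta(t,s)$ be the evolution operator of $w_t=\A w+(a+\beta)w$.

\begin{lemma}\label{lin}
For each $c>c_0^-(\xi)$ there are $\beta\in(0,1)$ and $C$ such that, for $t,d\ge0$,
$$\Gamma_\beta(s+t,s)\one_{H_r}\le Ce^{-\beta(t+d)}\quad\text{outside }H_{r+ct+d}.$$
\end{lemma}

\begin{proof}
Choose $\zeta>0$ with $c/(1+3\zeta\tau_0)>c_0^-(\xi)$, and take $\ell$ from (H0). Suppose that
\begin{equation}\label{bad}
\Gamma_0(s+t,s)\one_{H_r}(x)\ge e^{-\zeta t}\quad\text{for some }s,\ r\text{ and }x\notin H_{r+ct}.
\end{equation}
Take any $(s',r')$ and put $w=\Gamma_0(\cdot,s')\one_{H_{r'}}$. Then $w\ge1/C$ on $[s',s'+2\ell]\times H_{r'}$. Translate as in the previous proof, with $t_1=0$. The change of coefficient costs at most a factor $e^{\zeta t}$. Thus every $y\in H_{r'+ct-\ell}$ is within $\ell$ of a point at which $w\ge e^{-2\zeta t}/C$ at some time not later than $s'+t+2\ell$. By \eqref{har} and Lemma \ref{grow},
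$$w(s'+t',y)\ge2,\qquad\text{where }t'=(1+3\zeta\tau_0)t+C.$$
For small $m$, the solution of $(E_0)$ with data $m\one_{H_{r'}}$ is at least $mw/2$ on $[s',s'+t']$. Hence $c_0^-(\xi)\ge(ct-\ell)/t'$, by Lemma \ref{crit}. So \eqref{bad} is impossible for large $t$.

Outside $H_{r+ct+d}$ we therefore have $\Gamma_0(s+t,s)\one_{H_r}\le Ce^{-\zeta t}$. An exponential supersolution gives the second bound $e^{Ct-d}$. A weighted geometric mean of the two proves the lemma.
\end{proof}

\subsection{Media that are periodic in time}

\begin{proposition}\label{time}
If $f_0$ has period $T$ in $t$, then $(E_0)$ is regular.
\end{proposition}

\begin{proof}
Let $M\in T\mathbb N$ be given by Lemma \ref{front} for $\e=\e_0$. Put $u=\lu_\zeta^{s,r}$ and $v_k=\lu_0^{s,r}(\cdot+kM,\cdot)$. Each $v_k$ solves $(E_0)$. Since $v_1(s)\ge v_0(s)$, we have $v_{k+1}\ge v_k$. Moreover,
\begin{equation}\label{double}
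v_{k+1}\ge\min\{2v_k,\,u_0^*-\e_0\}.
\end{equation}
Fix any $K$ with $C_0e^{-\beta_0K}\le\frac12$, and let $t_k=s+kK$. We claim that if $\gamma>0$ is small, depending on $K$, and $0<\zeta\le\gamma/(2C_0)$, then at each time $t_k$
\begin{equation}\label{ind}
u\le v_k+\gamma\ \text{ everywhere},\qquad u\le v_k\ \text{ where }v_k<u_0^*-\e_0.
\end{equation}

This is clear for $k=0$. If it holds for $k$, then $u\le(1+\gamma/\delta_0)v_k$ at time $t_k$. The function $\lambda(t)v_k$ is a supersolution of $(E_\zeta)$ as long as $1\le\lambda\le2$ and $\lambda'=C(\lambda-1)+2\zeta$. So, for small $\gamma$, we have $u\le2v_k$ on $[t_k,t_{k+1}]$. By \eqref{double}, throughout this interval $u>v_{k+1}$ is possible only where
$$u_0^*-\e_0\le v_{k+1}<u\le u_\zeta^*\le u_0^*+\e_0.$$
Thus \eqref{stab} applies to $u$ and $v_{k+1}$. At time $t_{k+1}$ it gives $u-v_{k+1}\le\gamma/2+C_0\zeta\le\gamma$. This proves \eqref{ind}.

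Let $c<c_\zeta^-(\xi)$. For large $k$, independent of $(s,r)$, \eqref{ind} gives $\lu_0^{s,r}(s+k(K+M))\ge\delta_0$ on $H_{r+ckK}$. By Lemma \ref{crit},
$$c_0^-(\xi)\ge\frac{K}{K+M}\,c_\zeta^-(\xi).$$
Since $K$ is arbitrarily large and $M$ is fixed, the result follows.
\end{proof}

\subsection{Media that are periodic in space}

Here we shift in space instead of time. We have no analogue of \eqref{double}, and we control the tails by Lemma \ref{lin} instead.

Let $c>c_0^-(\xi)$, and take $\beta$ from that lemma. Let $\e\in(0,\e_0]$ be so small that $F_u\le a+\beta/2$ for $0\le u\le\e$. For $u=\lu_\zeta^{s,r}$ with $0\le\zeta\le\beta/2$, define
\begin{gather*}
Z(t)=\sup\{x\cdot\xi:\ u(t',x)>\e\text{ for some }t'\in[s,t]\},\\
Y(t)=\sup_{s\le t'\le t}\big(Z(t')+c(t-t')\big).
\end{gather*}
Then $u_t\le\A u+(a+\beta)u+C\one_{H_{Z(t)}}$. By Duhamel's formula and Lemma \ref{lin},
\begin{equation}\label{tail}
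\Gamma_\beta(t+h,t)u(t)\le Ce^{-\beta d}\quad\text{outside }H_{Y(t)+ch+d},\qquad h,d\ge0.
\end{equation}
In particular $u(t,x)\le Ce^{-\beta(x\cdot\xi-Y(t))}$. An exponential supersolution then gives
\begin{equation}\label{lipY}
Y(t+h)\le Y(t)+C(1+h).
\end{equation}
The constants depend on $c$ and $\e$, but not on $\zeta$.

\begin{lemma}\label{width}
Let $f_0$ be periodic in $x$ and $c_*=c_0^-(\xi)$. For each $\eta'>0$ and each sufficiently small $\e'>0$ there is $C$ as follows. If $Z_v$ is the function $Z$ formed with $v=\lu_0^{s,r}$ and the level $\e'$, then
\begin{gather}
Z_v(t)\ge Z_v(t')+(c_*-\eta')(t-t')-C\quad\text{for }t\ge t'\ge s,\label{adv}\\
v(t)\ge u_0^*(t)-\e'\quad\text{on }H_{Z_v(t)-2\eta'(t-s)-C}\quad\text{for }t\ge s+C.\label{wid}
\end{gather}
\end{lemma}

\begin{proof}
For every period $p$ with $p\cdot\xi\ge0$, comparison gives $v(t,x-p)\ge v(t,x)$. So each point of $H_{Z_v(t)}$ is within a bounded distance of a point at which $v$ has exceeded $\e'$ by time $t$. By Lemma \ref{front}, there is $M$ such that
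\begin{equation}\label{fill}
v\ge u_0^*-\e'\quad\text{on }[t+M,\infty)\times H_{Z_v(t)}.
\end{equation}
This and the definition of $c_*$ give \eqref{adv}. Now form $Y$ with $v$, $\e'$ and $c=c_*+\eta'$. By \eqref{lipY} and \eqref{adv},
$$Z_v(t+M)\le Y(t)+C\le Z_v(t)+2\eta'(t-s)+C.$$
Together with \eqref{fill}, this proves \eqref{wid}.
\end{proof}

\begin{proposition}\label{space}
If $f_0$ is periodic in $x$, then $(E_0)$ is regular.
\end{proposition}

\begin{proof}
Let $c_*=c_0^-(\xi)$, fix a small $\eta>0$, and take $\beta$, $\e$, $u=\lu_\zeta^{s,r}$ and $Y$ as above with $c=c_*+\eta$. We shall choose, in this order, small numbers $\eta_1,\beta_1,\eta',\e'$, a large $K$, and a small $\zeta>0$. In particular $\e'\le\e/2$. For $t_0\ge s$ and $v=\lu_0^{t_0,0}$, we claim that
\begin{equation}\label{step}
Y(t_0+K)\le Y(t_0)+Z_v(t_0+K)+10\eta K.
\end{equation}

{\it Step 1: the initial error.} Relabel time so that $t_0=0$, and translate $u$ by a period so that $-C\le Y(0)\le0$. Let $t_*=\eta_1K$. By \eqref{lipY}, we can choose $\eta_1<1$ so that $Y(t_*)\le\eta K$ for large $K$, and $(c+C_1)\eta_1\le\eta$. Put
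$$D(t)=H_{ct+2\eta K},\qquad\gamma=e^{-\beta_1K},\qquad\text{where }0<\beta_1<\min\{\beta\eta,\beta_0\eta_1\}.$$
For a period $p$ with $p\cdot\xi\ge5\eta K$, let $v^p=v(\cdot,\cdot-p)$ and $z^p=(u-v^p)_+$. For $t_*\le t\le K$, \eqref{tail} and the definition of $c_*$ give
\begin{equation}\label{two}
\Gamma_\beta(t,t_*)u(t_*)\le\gamma\ \text{ outside }D(t),\qquad v^p(t)\ge u_0^*(t)-\e\ \text{ on }D(t).
\end{equation}
By Lemma \ref{top} and locality, $v(t_*)\ge u_0^*(t_*)-Ce^{-\beta_0t_*}$ on $H_{-C_1t_*}$, which contains $D(t_*)-p$. Also $u\le u_0^*+C_0\zeta$. Hence $z^p(t_*)\le\gamma$ everywhere.

{\it Step 2: the error does not grow while the fronts are apart.} Say that $p$ {\it separates} up to time $t_1\le K$ if, at all times in $[t_*,t_1]$, we have $v^p\ge u_0^*-\e$ within distance $\ell_0$ of $\{u>\e\}$. In that case the set $\{z^p>0\}$ has two parts, which at each time are out of the range of $\A$ from each other. On the first, both $u$ and $v^p$ are within $\e$ of $u_0^*$. On the second, both are at most $\e$.

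The restrictions of $z^p$ to these parts, extended by zero, therefore satisfy separate differential inequalities. The first is the one behind \eqref{stab}, so $z^p\le C_0(\gamma+\zeta)$ on the first part. The second is $z_t\le\A z+(a+\beta)z+M_0\zeta$. By \eqref{two}, the second part lies outside $D(t)$, and so $z^p\le\gamma+C(K)\zeta$ there. For small $\zeta$, we conclude that $z^p\le C\gamma$ on $[t_*,t_1]$, with $C$ independent of $K$, $p$ and $t_1$.

{\it Step 3: restoring the separation.} Suppose $z^p\le C\gamma$ on $[t_*,t_1]$. By \eqref{gron}, $z^p\le\e/2$ up to the time $t_2=\min\{t_1+\beta_1K/(2L),K\}$. Until then, $u(t,x)>\e$ implies
\begin{equation}\label{pos}
x\cdot\xi\le Z_v(t)+p\cdot\xi.
\end{equation}
By \eqref{wid}, some period $p'$ with $0\le(p'-p)\cdot\xi\le3\eta'K$ separates up to time $t_2$. Step 2 then gives $z^{p'}\le C\gamma$ on $[t_*,t_2]$.

Start with $t_1=t_*$ and $p\cdot\xi\le5\eta K+C$. After at most $2L/\beta_1+1$ repetitions we reach time $K$. Choose $\eta'$ with $3\eta'(2L/\beta_1+2)\le\eta$. Then \eqref{pos} holds on all of $[t_*,K]$ with $p\cdot\xi\le6\eta K$. By \eqref{adv}, $Z_v(t)+c(K-t)\le Z_v(K)+3\eta K$ for $0\le t\le K$. Recalling that $Y(t_*)\le\eta K$, we obtain $Y(K)\le Z_v(K)+9\eta K$. This proves \eqref{step}.

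{\it Step 4: iteration.} Let $d_n$ be the value of $Z_v(t_0+K)$ for $t_0=s+nK$. Put $r_0=r$ and $r_{n+1}=r_n+d_n-\eta K$. By \eqref{wid}, periodicity and induction, $\lu_0^{s,r}(s+nK)\ge\delta_0$ on $H_{r_n}$. By \eqref{step},
$$r_n\ge Y(s+nK)-11\eta nK\ge r+(c_\zeta^-(\xi)-12\eta)nK$$
for large $n$, uniformly in $(s,r)$. Lemma \ref{crit} gives $c_*\ge c_\zeta^-(\xi)-12\eta$.
\end{proof}

\subsection{Proofs of Theorems \ref{T1} and \ref{T2}}

\begin{proposition}\label{reg}
If $(E_0)$ is regular, then it has the spreading property with $c^*=c_0^-$.
\end{proposition}

\begin{proof}
Let $u$ solve \eqref{eq} with data as in Definition \ref{def}. We shall use the following consequence of Lemma \ref{top} and locality.
\begin{itemize}
\item[$(*)$] For $m,\e>0$ there are $h,\rho$ such that, for large $t$ and $|x|\ge2\rho$, we have $u(t,x)\le u_0^*(t,x)+\e$. If moreover $u(t-h)\ge m$ on $B_\rho(x)$, then $u(t,x)\ge u_0^*(t,x)-\e$.
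\end{itemize}

{\it Confinement.} Let $u(0)=0$ outside $H_r$, and let $c>c^*(\xi)$. By regularity and Lemma \ref{sand}, $c_\zeta^+(\xi)\le c_{2\zeta}^-(\xi)<c$ for some $\zeta>0$. Put $\gamma=\frac12\inf(u_\zeta^*-u_0^*)$. Choose $\rho$ and $t_0$ so that $f\le f_0+\zeta$ and $u\le u_0^*+\gamma$ for $|x|\ge\rho$ and $t\ge t_0$. Let $v=\uu_\zeta^{-t_0,r'}$ with $r'\ge r$. If $t_0$ is large, Lemma \ref{front} gives $v\ge u_0^*+\gamma$ on $[t_0,\infty)\times H_{r'}$. Furthermore,
$$u(t_0)\le Ce^{t_0\A}\one_{H_r},\qquad v(t_0)\ge C^{-1}e^{2t_0\A}\one_{H_r}.$$
The quotient $e^{t_0\A}\one_{H_r}/e^{2t_0\A}\one_{H_r}$ tends to zero as $x\cdot\xi\to\infty$. For $\Delta$ this is explicit. In the other two cases, expand the semigroup according to the number $n$ of jumps. Only large $n$ contribute, and doubling the time multiplies the $n$th term by a fixed multiple of $2^n$.

So for large $r'$ we have $u\le v$ on $\{|x|\ge\rho\}$ at time $t_0$, and on $\{\rho\le|x|\le\rho+\ell_0\}$ at all later times. By comparison, $u\le v$ for $|x|\ge\rho$ and $t\ge t_0$. Thus $u$ is confined to $H_{ct}$. Finitely many half-spaces $\{x\cdot\xi>c\}$ with $c>c^*(\xi)$ cover the boundary of $(1+\eta)W$, and hence its exterior. This gives the confinement in part (2) as well.

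{\it Invasion.} The function $u(1)$ has a positive infimum on each bounded set. By Lemma \ref{grow} and $(*)$, there is $\rho_0$ such that, for every $\rho_1$,
\begin{equation}\label{ring}
u(t)\ge\delta_0\quad\text{on }B_{\rho_1}\setminus B_{\rho_0}\quad\text{for all large }t.
\end{equation}
For part (1), let $c<c'<c^*(\xi)$ and $D_n=H_{r+nc'\tau}$. For part (2), let $D_n=(n+n_0)\tau W'$, where $W'=(1-\eta)W+B_{\eta c_{\min}/2}\subset\RR^N$.

In both cases there is a fixed margin $\eta_0>0$ with this property: for large $\tau$ and $n_0$, each $x\in D_{n+1}$ has a set of the form \eqref{cap}, with $\eta_0$ in place of $\eta$, contained in $D_n$. This is clear in case (1). In case (2), write $x=x'+\tau w$ with $x'\in D_n$ and $w\in W'$. The point $x'$ lies in a ball of radius $n_0\tau\eta c_{\min}/2$ contained in $D_n$. Let $\xi$ point from the center of this ball to $x'$, or be arbitrary if they coincide. For large $n_0$, the ball contains $\{y\in B_{C_1\tau}(x):(x'-y)\cdot\xi\ge1\}$. Since $w\cdot\xi\le c^*(\xi)-\eta c_{\min}/2$, we can take $\eta_0=\eta c_{\min}/4$.

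Now suppose that $t$ is large and $u(t)\ge\delta_0$ on $D_n\setminus B_{\rho_0}$. Then $u(t+\tau)\ge\delta_0$ on $D_{n+1}\setminus B_{\rho_0}$. For large $|x|$ this follows from Lemma \ref{crit}(2) and locality, and for the remaining $x$ from \eqref{ring}. The induction can be started at every time of an interval $[t_1,t_1+\tau]$ with $t_1$ large. In case (2) this follows from \eqref{ring}. In case (1) it follows from Lemma \ref{top} and locality, if $r$ is sufficiently negative.

On $B_{\rho_0}$, a positive lower bound follows from \eqref{ring} and $u_t\ge\A u-Lu$. An application of $(*)$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
By Proposition \ref{reg}, it suffices to show regularity. Cases (i) and (ii) are Propositions \ref{time} and \ref{space}. In case (iii), $\uu_\zeta^{s,r}\le M_0\Gamma_\zeta(\cdot,s)\one_{H_r}$. So for each $c>c_0^-(\xi)$, Lemma \ref{lin} gives $c_\zeta^-(\xi)\le c_\zeta^+(\xi)\le c$ for small $\zeta$.
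\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
For each $\xi$, the monotone function $\alpha\mapsto c_\alpha^-(\xi)$ has at most countably many discontinuities. Discard them for a countable dense set of directions. By the uniform Lipschitz bound in Lemma \ref{crit}, $(E_\alpha)$ is regular for all remaining $\alpha$. Apply Lemma \ref{top} and Proposition \ref{reg}.
\end{proof}

\section{Nonexistence of Spreading Speeds}

In the variable $y=x-\frac52t$, equation \eqref{ex} reads
\begin{equation}\label{mov}
u_t=\mathcal N_q(u):=u_{yy}+\tfrac52u_y+G(u)+q(y)u^2(1-u),
\end{equation}
where $G(u)=u(1-u)(1+8u)$ and $q=b-8$. For $q=0$ it has the steady state $U(y)=1/(1+e^{2y})$, the pushed front of \cite{HaRo}. We tune $q$ so that there is a steady front for one particular phase, while fronts that have passed it move to the right at a positive mean speed.

\subsection{A family of subsolutions}

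Let $\chi(y)=1/(1+e^y)$ and $q_\theta(y)=\e\big(\mu+\sum_j\cos(\omega_jy+\theta_j)\big)$. Thus $b_0=8+\e\mu$.

\begin{lemma}\label{LS}
For small $\e>0$ there are $\mu=O(1)$, a phase $\theta^*$, a smooth function $S$ on $\mathbb T^3$, and functions $V_\theta$ such that
\begin{gather}
\mathcal N_{q_\theta}(V_\theta)=S(\theta)\chi,\qquad|V_\theta-U|\le C\e\chi,\qquad|V_\theta'|+|\nabla_\theta V_\theta|\le C\chi,\label{V}\\
S(\theta^*)=0,\qquad S(\theta)\ge c_\e\operatorname{dist}(\theta,\theta^*)^2\quad\text{with }c_\e>0.\label{S}
\end{gather}
\end{lemma}

\begin{proof}
Let $E^k$ be the Banach space of $C^k$ functions whose derivatives of order at most $k$ are $O(\chi)$. Consider $\mathcal L=\partial_y^2+\frac52\partial_y+G'(U):E^2\to E^0$. Its characteristic exponents are $-2$ and $-\frac12$ at $+\infty$, and $2$ and $-\frac92$ at $-\infty$. At each end, the exponent of $\chi$ lies strictly between them. Hence, as usual in weighted spaces \cite{Sa}, $\mathcal L$ is Fredholm of index zero. Its kernel is spanned by $U'$, and its range is $\{g:\int g\phi=0\}$, where $\phi=e^{5y/2}|U'|$. Note that $0<\int\chi\phi<\infty$.

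It follows that $(w,S)\mapsto\mathcal Lw-S\chi$ is an isomorphism from $\{w\in E^2:w(0)=0\}\times\RR$ onto $E^0$. The map $(w,S,q)\mapsto\mathcal N_q(U+w)-S\chi$ is polynomial. By the implicit function theorem, it has a zero $(w(q),S(q))$ depending smoothly on small $q\in C_b(\RR)$, with $w(0)=0$ and $S(0)=0$. Moreover
$$S'(0)q=k\int_\RR q(y)\,e^{5y/2}U^3(1-U)^2\,dy\quad\text{for some }k>0.$$
Put $V_\theta=U+w(q_\theta)$ and $S(\theta)=S(q_\theta)$. This gives \eqref{V}.

For real $\lambda$, the Beta integral gives
$$\int_\RR e^{i\lambda y}e^{5y/2}U^3(1-U)^2dy=\tfrac12B\big(\tfrac{13}4+\tfrac{i\lambda}2,\tfrac74-\tfrac{i\lambda}2\big)\ne0.$$
So there are $A_0,\dots,A_3>0$ and real $\varphi_j$ such that, as $\e\to0$,
$$S(\theta)/\e\to A_0\mu+\sum_jA_j\cos(\theta_j+\varphi_j)\quad\text{in }C^2(\mathbb T^3),$$
uniformly for bounded $\mu$. The limit has a unique minimum point, which is nondegenerate. The same is then true of $S$ for small $\e$. By the intermediate value theorem we can choose a bounded $\mu$ with $\min S=0$. This gives \eqref{S}.
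\end{proof}

Fix such $\e$ and $\mu$, with $\e$ small. Then $V_\theta\ge\frac25$ for $y\le0$, and $V_\theta\le\frac35$ for $y\ge0$.

\begin{lemma}\label{shape}
The steady state $V_{\theta^*}$ is positive, with limits $1$ at $-\infty$ and $0$ at $+\infty$. For each $S_0>0$ there are $\delta,y_0>0$ such that $S(\theta)\ge S_0$ implies $V_\theta\le(1-\delta)\one_{\{y\le y_0\}}$.
\end{lemma}

\begin{proof}
Write $V=V_\theta$. On $y\le0$, the bounded function $g=1-V$ satisfies
$$g''+\tfrac52g'-V(1+bV)g=-S(\theta)\chi,\qquad g(0)=\tfrac12,$$
and $V(1+bV)$ lies between two positive constants. By the maximum principle, $g\ge S(\theta)/C$ there, and $g\to0$ at $-\infty$ if $S(\theta)=0$.

As $y\to+\infty$, we have $V=O(e^{-y})$ and $V''+\frac52V'+V=S(\theta)e^{-y}+O(e^{-2y})$. Hence
$$V=-2S(\theta)e^{-y}+O(ye^{-2y}),$$
uniformly in $\theta$. This proves the second assertion.

For $\theta=\theta^*$ we have $V=o(e^{-y})$ and $V''+\frac52V'+(1-V)(1+bV)V=0$. The function $e^{-y}$ is a strict supersolution of this linear equation on a half-line $[y_1,\infty)$ that does not depend on $\e$. For small $\e$, \eqref{V} gives $V>0$ on $(-\infty,y_1]$. The maximum principle gives $V>0$ on the rest of the line.
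\end{proof}

Since $q_\theta(y+Y)=q_{\theta+\omega Y}(y)$, it follows from \eqref{V} that, for a small constant $k_0>0$,
\begin{equation}\label{sub}
V_{\theta+\omega Y(t)}(y-Y(t)),\qquad\text{with }\ Y'=k_0S(\theta+\omega Y)\ge0,
\end{equation}
is a subsolution of \eqref{mov} with $q=q_\theta$. Indeed, its time derivative is at most $CY'\chi(y-Y)$.

\begin{lemma}\label{ode}
There is $\nu>0$ such that, if $\theta=\theta^*-\omega r$ and $Y(t_0)\ge r+1$, then $\liminf_{t\to\infty}Y(t)/t\ge\nu$.
\end{lemma}

\begin{proof}
By \eqref{S}, it suffices to show that $\int_1^{2\pi n}\operatorname{dist}(\omega Y,0)^{-2}dY\le Cn$. Let $\rho_j$ be the distance from $j(2^{1/3},4^{1/3})$ to $\ZZ^2$. If $|Y-2\pi j|\le\pi$, then
$$\operatorname{dist}(\omega Y,0)^2\ge\big(|Y-2\pi j|^2+\rho_j^2\big)/C.$$
So the integral is at most $C+C\sum_{j=1}^n1/\rho_j$.

The components of $\omega$ form a basis of a real cubic field. Therefore $\rho_j\ge j^{-1/2}/C$; see \cite[Chapter II]{Sc}. The points $j(2^{1/3},4^{1/3})$, $0\le j\le n$, are thus separated by $n^{-1/2}/C$ in $\RR^2/\ZZ^2$. By comparing areas, the $i$th smallest of $\rho_1,\dots,\rho_n$ is at least $(i/n)^{1/2}/C$. Hence the sum is at most $Cn$.
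\end{proof}

\subsection{Proof of Theorem \ref{T3}}

\begin{proof}
By \eqref{S} and $\omega_1=1$, there is $S_0>0$ such that, for any $\theta$, every interval of length $2\pi$ contains a point $Y$ with $S(\theta+\omega Y)\ge S_0$. Take $\delta$ and $y_0$ from Lemma \ref{shape}. We then have:
\begin{itemize}
\item[$(\dagger)$] If $u\ge0$ is a supersolution of \eqref{mov} and $u(t_0,y)\ge1-\delta$ for $y\le y_2$, then for $t\ge t_0$ it lies above a subsolution \eqref{sub} with $Y(t_0)\ge y_2-y_0-2\pi$.
\end{itemize}
In that case $u\ge\frac25$ on $\{x\le\frac52t+Y(t)\}$. By comparison with $u_t=u_{xx}+u(1-u)$, it follows that $u\to1$ uniformly on $\{x\le ct\}$ for each $c<\frac52+\liminf Y(t)/t$.

Let $u_0$ be front-like. The same comparison shows that the hypothesis of $(\dagger)$ holds for some $t_0>0$ and $y_2$ that depend only on $u_0$. Consider the phases $\theta=\theta^*-\omega r$.

{\it Fast phases.} If $r$ is sufficiently negative, then $Y(t_0)\ge r+1$. By Lemma \ref{ode}, $u\to1$ uniformly on $\{x\le ct\}$ for each $c<\frac52+\nu$.

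{\it Slow phases.} If $r$ is sufficiently large, then $u_0$ lies below the steady state $V_{\theta^*}(y-r)$, by Lemma \ref{shape}. So $u\to0$ uniformly on $\{x\ge ct\}$ for each $c>\frac52$. Since $Y$ is nondecreasing, $(\dagger)$ shows that the speed is exactly $\frac52$.

(1) The components of $\omega$ are rationally independent, so both families of phases are dense. For fixed $t$, the solution $u(t)$ depends continuously on $\theta$ in the uniform norm. Hence, for $c\in(\frac52,\frac52+\nu)$ and $n\ge1$, the sets
\begin{gather*}
\Big\{\theta:\ \sup_{x\ge ct}u(t,x)<\tfrac1n\text{ for some }t>n\Big\},\\
\Big\{\theta:\ \inf_{x\le ct}u(t,x)>1-\tfrac1n\text{ for some }t>n\Big\}
\end{gather*}
are open and dense. Choose a countable family of front-like data such that every front-like function lies between two of its members. Intersect the above sets over this family, over rational $c$ and over $n$. Baire's theorem and the comparison principle give (1).

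(2) Take a slow phase for $u_0$ with $r\ge y_2$. Let $I$ be the interval of those $x$ with
$$y_2\le x-\tfrac52t_0\le r+y_0+2\pi+1.$$
Let $h=\Lambda h_0$, where $0\le h_0\in C_c^\infty(\RR)$ equals $1$ near $I$. The solution $\tilde u$ of the modified equation is a supersolution of \eqref{ex}. So near $I$, for $t_0/2\le t\le t_0$, it has a positive lower bound independent of $\Lambda$, and it satisfies $\tilde u_t\ge\tilde u_{xx}+\Lambda\tilde u(1-\tilde u)$ there. Rescale $(t,x)$ by $(\Lambda,\Lambda^{1/2})$ and compare with the logistic equation. This shows that $\tilde u(t_0)\ge1-\delta$ on $I$ for large $\Lambda$. To the left of $I$, the same bound holds because $\tilde u\ge u$. Thus $(\dagger)$ applies to $\tilde u$ with $Y(t_0)\ge r+1$, and Lemma \ref{ode} completes the proof.
\end{proof}

\end{document}
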